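\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Od}{\mathbb{O}}
\newcommand{\SC}{\mathcal{SC}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Self-conjugate simultaneous core partitions, lattice paths, and Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho and Huh encoded the self-conjugate $(s,s+d,\dots,s+pd)$-core partitions by free rational Motzkin paths and counted them for $p=2,3$. We remove the assumption that the moduli form an arithmetic progression.

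For arbitrary moduli with greatest common divisor $1$, we give a bijection between self-conjugate simultaneous cores and lattice paths with forbidden subpaths. For every triple with $\gcd(a,b,c)=1$, we show that the number of self-conjugate $(a,b,c)$-cores is, up to sign, a coefficient of an explicit Pfaffian of order less than $a+b+c$. The same construction gives a formula for the number of all $(a,b,c)$-cores. We also count the self-conjugate $(s,s+d,\dots,s+pd)$-cores for every $p$.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\la=(\la_1,\la_2,\dots)$ be a \emph{partition}, drawn as its Young diagram. The \emph{hook length} of a box counts the box itself, the boxes to its right, and the boxes below it. We call $\la$ a \emph{$(t_1,\dots,t_k)$-core} when none of the \emph{moduli} $t_1,\dots,t_k$ occurs as a hook length. Transposing the diagram gives the \emph{conjugate} $\la'$, and $\la$ is \emph{self-conjugate} when $\la'=\la$. We write $\mathcal{C}_{(t_1,\dots,t_k)}$ for the set of $(t_1,\dots,t_k)$-cores and $\SC_{(t_1,\dots,t_k)}$ for the subset of self-conjugate ones.

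For two moduli, these sets were counted by Anderson and by Ford--Mai--Sze.

\begin{thm}\cite{Anderson,FMS}\label{thm:two}
If $s$ and $t$ are relatively prime positive integers, then
\[
|\mathcal{C}_{(s,t)}|=\frac{1}{s+t}\binom{s+t}{s}
\qquad\text{and}\qquad
|\SC_{(s,t)}|=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}.
\]
\end{thm}

Most results on more than two moduli concern arithmetic progressions. Yang--Zhong--Zhou \cite{YZZ} counted the $(s,s+1,s+2)$-cores, and Wang \cite{Wang} counted the $(s,s+d,s+2d)$-cores. Cho--Huh--Sohn \cite{CHS} treated progressions of any length, including the self-conjugate case when $d=1$. Cho--Huh \cite{CH} then described the self-conjugate cores for all $d$.

To state their theorem without separate cases, let $\delta(x)\in\{0,1\}$ be the remainder of $x$ modulo $2$, and put
\begin{equation}\label{eq:param}
H=\Big\lceil \frac d2\Big\rceil,\qquad L=\Big\lfloor \frac s2\Big\rfloor+H,\qquad
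\alpha=\Big\lfloor \frac{p-1-\delta(s)}{2}\Big\rfloor,\qquad
\beta=\begin{cases}\lfloor (p-1)/2\rfloor&\text{if $d$ is even,}\\ p-1&\text{if $d$ is odd.}\end{cases}
\end{equation}

\begin{thm}\cite[Theorem 1.7]{CH}\label{thm:CH}
Let $\gcd(s,d)=1$ and $p\ge2$. Then $\SC_{(s,s+d,\dots,s+pd)}$ is in bijection with the set of paths from $(0,0)$ to $(L,-H)$ with steps $U=(1,1)$, $F=(1,0)$, $D=(1,-1)$ that contain no $UF^iU$ with $i<p-2$, begin with no $F^jU$ with $j<\alpha$, and end with no $UF^j$ with $j<\beta$.
\end{thm}

They deduced formulae for $p=2,3$. The case $p=2$ was found independently by Yan--Yan--Zhou \cite{YYZ}, and analogues for bar-cores appear in \cite{CHNS}.

Less is known outside arithmetic progressions. When two of the moduli are relatively prime, Baek--Nam--Yu \cite{BNY} expressed the number of cores as a count of integer points satisfying a system of inequalities. They evaluated it for triples obeying divisibility conditions such as $a\mid b+c$. To our knowledge, no formula covering all triples has been given for either $|\mathcal{C}_{(a,b,c)}|$ or $|\SC_{(a,b,c)}|$.

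We first extend Theorem~\ref{thm:CH} to arbitrary moduli. Let $P$ be a path from $(0,0)$ to $(\lfloor t/2\rfloor,\lfloor s/2\rfloor)$ with steps $N=(0,1)$ and $E=(1,0)$. Let $\overline P$ be the word $P$ read backwards, and let $P^\infty$ be the doubly infinite repetition of
\[
\widehat P=N^{\delta(s)}\,P\,E^{\delta(t)}\,\overline P .
\]

\begin{thm}\label{thm:paths}
Let $s,t,c_1,\dots,c_k$ be positive integers with $\gcd(s,t)=1$. For each $r$, choose integers $i_r,j_r\ge0$ with $i_rt-j_rs=s+t+c_r$. Then $\SC_{(s,t,c_1,\dots,c_k)}$ is in bijection with the set of paths $P$ from $(0,0)$ to $(\lfloor t/2\rfloor,\lfloor s/2\rfloor)$ such that, for each $r$, no consecutive subpath of $P^\infty$ consists of exactly $i_r$ steps $N$ and $j_r$ steps $E$.
\end{thm}

This covers every list of moduli with greatest common divisor $1$. Indeed, adjoining a sum of moduli does not change the set of cores, and every large integer is such a sum.

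For three moduli we also solve the counting problem. Let $a,b,c$ be distinct positive integers with $\gcd(a,b,c)=1$. No two of them need be relatively prime. Put
\[
n=a+b+c,\qquad o_a=b,\qquad o_b=-a,\qquad o_c=n,\qquad
V=\{y\in\Z/2n\Z : y\equiv a+b+1 \!\!\pmod 2\}.
\]
Let $V_0$ be obtained from $V$ by deleting $o_t$ for each odd $t\in\{a,b,c\}$. Let $G_{(a,b,c)}$ be the graph on $V_0$ in which distinct vertices $y,y'$ are joined by an edge \emph{of type $t$} when $y+y'\equiv 2o_t\pmod{2n}$. The numbers $o_t$ are distinct modulo $n$, so each edge has exactly one type.

For $t\in\{a,b,c\}$, put $g_t=\gcd(t,n)$, choose an integer $u_t$ with $u_tt\equiv g_t\pmod n$, and define
\[
\varepsilon_t(m)=\begin{cases}\sgn\sin(\pi m/g_t)&\text{if } g_t\nmid m,\\ \sgn\sin(\pi u_tm/n)&\text{if } g_t\mid m.\end{cases}
\]
Let $A$ be the matrix indexed by $V_0$ with $A_{y,y'}=x_t\,\varepsilon_t(y-o_t)$ if $\{y,y'\}$ is an edge of type $t$, and $A_{y,y'}=0$ otherwise. Here $x_a,x_b,x_c$ are variables, and square brackets will denote coefficient extraction. Our main result is the following.

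\begin{thm}\label{thm:main}
The set $\SC_{(a,b,c)}$ is in bijection with the set of perfect matchings of $G_{(a,b,c)}$ having $\lfloor t/2\rfloor$ edges of type $t$ for each $t\in\{a,b,c\}$. The matrix $A$ is skew-symmetric, and
\[
|\SC_{(a,b,c)}|=\Big|\,\big[x_a^{\lfloor a/2\rfloor}x_b^{\lfloor b/2\rfloor}x_c^{\lfloor c/2\rfloor}\big]\Pf A\,\Big| .
\]
\end{thm}

The construction also extends Anderson's formula to all triples.

\begin{thm}\label{thm:all}
Let $g=\gcd(a,b)$. Then
\begin{equation}\label{eq:prod}
|\mathcal{C}_{(a,b,c)}|=\frac{(-1)^{a+b-g}}{n}\,\big[x_a^ax_b^bx_c^c\big]\prod_{\zeta^n=1}\big(x_a\zeta^{-b}+x_b\zeta^{a}+x_c\big).
\end{equation}
Equivalently,
\begin{equation}\label{eq:binom}
|\mathcal{C}_{(a,b,c)}|=\sum_{r\ge1}\frac{(-1)^{g+r}\,n^{r-1}}{r!}\sum\ \prod_{k=1}^r\frac{1}{i_k+j_k}\binom{i_k+j_k}{i_k},
\end{equation}
where the inner sum runs over all sequences of $r$ nonzero pairs $(i_k,j_k)$ of nonnegative integers that add up to $(a,b)$ and satisfy $n\mid j_ka-i_kb$ for all $k$.
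\end{thm}

Several ingredients come from earlier work. Theorem~\ref{thm:paths} is a self-conjugate form of the inequalities in \cite[Section 5]{BNY}, which build on Johnson's coordinates \cite{Johnson}. Proposition~\ref{prop:cover} is a height function argument in the manner of Thurston \cite{Thurston}. In other language, it is a case of Tomonaga's correspondence between upper sets and cuts of quivers \cite{Tomonaga}, and such cuts are identified with periodic lozenge tilings in \cite{DG}. The absence of cancellation in the circulant determinant \eqref{eq:prod} is known from Loehr--Warrington--Wilf \cite{LWW} and from \cite{DMMMN}. The contribution of Theorem~\ref{thm:all} is to identify its coefficient with the number of cores. Theorem~\ref{thm:main} follows the Pfaffian method of Kasteleyn \cite{Kasteleyn}, on a Cayley sum graph of the kind studied in \cite{DGMS}. Our proofs assume only the standard facts in Proposition~\ref{prop:beta}.

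In Section~\ref{sec:abacus} we set up the abacus function. In Section~\ref{sec:paths} we prove Theorem~\ref{thm:paths}, recover Theorem~\ref{thm:CH} from it, and count $\SC_{(s,s+d,\dots,s+pd)}$ for all $p$. Section~\ref{sec:triples} contains the proofs of Theorems~\ref{thm:main} and \ref{thm:all}. For four or more general moduli we obtain the path model but no counting formula.

\section{The $n$-abacus function}\label{sec:abacus}

Let $\Od$ be the set of odd integers. A \emph{bead set} is a subset of $\Od$ that is bounded above and contains all sufficiently small odd integers. A bead set $M$ is \emph{$t$-closed} if $M-2t\subseteq M$, and its \emph{dual} is $M^*=\{v\in\Od:-v\notin M\}$. For a partition $\la$, padded with zeros, let
\[
M(\la)=\{2(\la_i-i)+1: i\ge1\}.
\]

\begin{prop}[see {\cite[Section 2.7]{JK}} and {\cite[Section I.1]{Macdonald}}]\label{prop:beta}
Every bead set equals $M(\la)+2k$ for a unique partition $\la$ and a unique integer $k$. A partition $\la$ is a $t$-core if and only if $M(\la)$ is $t$-closed. Moreover, $M(\la')=M(\la)^*$.
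\end{prop}

Since $(M+2k)^*=M^*-2k$, the bead sets with $M=M^*$ are exactly the sets $M(\la)$ with $\la$ self-conjugate. In this section $n$ is any positive integer.

\begin{defn}
The \emph{$n$-abacus function} of an $n$-closed bead set $M$ is the function $h:\Od\to\Z$ given by
\[
h(v)=n+\max\{w\in M: w\equiv v \!\!\pmod{2n}\}.
\]
\end{defn}

\begin{lem}\label{lem:h}
The map $M\mapsto h$ is a bijection from the $n$-closed bead sets to the $2n$-periodic functions $h:\Od\to\Z$ with $h(v)\equiv v+n\pmod{2n}$. Its inverse is given by $M=\{v:v<h(v)\}$. It has the following properties.
\begin{enumerate}
\item[(a)] $M$ is $t$-closed if and only if $h(v+2t)-h(v)\le 2t$ for all $v$.
\item[(b)] The $n$-abacus function of $M+2k$ is $v\mapsto h(v-2k)+2k$.
\item[(c)] The $n$-abacus function of $M^*$ is $v\mapsto -h(-v)$. In particular, $M=M^*$ if and only if $h$ is an odd function.
\end{enumerate}
\end{lem}

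\begin{proof}
An $n$-closed bead set meets each odd class modulo $2n$ in the set of all members of that class up to a largest one, and these largest elements can be chosen freely. This gives the bijection and (b).

For (a), it is enough to test the largest element $h(v+2t)-n$ of each class. Subtracting $2t$ from it gives an element of $M$ exactly when $h(v+2t)-n-2t\le h(v)-n$.

For (c), we have $-v\notin M$ if and only if $-v>h(-v)$, that is, $v<-h(-v)$.
\end{proof}

\section{Lattice paths with forbidden subpaths}\label{sec:paths}

\subsection{Proof of Theorem~\ref{thm:paths}}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Put $n=s+t$. Every bead set that is $s$-closed and $t$-closed is $n$-closed. Let $M$ be $n$-closed with $n$-abacus function $h$, and put $w_x=h(1+2sx)$ for $x\in\Z$. Since $\gcd(s,n)=1$, one period of this sequence lists all values of $h$.

We have $w_{x+1}-w_x\equiv 2s\equiv-2t\pmod{2n}$. By Lemma~\ref{lem:h}~(a), $M$ is $s$-closed and $t$-closed if and only if every difference $w_{x+1}-w_x$ equals $2s$ or $-2t$. Record these differences as $E$ and $N$, respectively. They sum to zero over a period, so each period has $s$ letters $N$ and $t$ letters $E$.

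Conversely, every $n$-periodic word with this content comes from such an $M$, which is unique up to translation by multiples of $2n$. By Lemma~\ref{lem:h}~(b), translating $M$ by $2$ shifts the word by the inverse of $s$ modulo $n$. Hence the $(s,t)$-cores correspond to the cyclic words with $s$ letters $N$ and $t$ letters $E$. By Lemma~\ref{lem:h}~(c), conjugation reverses the cyclic word.

Thus $\SC_{(s,t)}$ corresponds to the cyclic words having an axis of reflection. Since $\gcd(s,t)=1$, such a word has no nontrivial rotational symmetry, so the axis is unique. Letters off the axis come in equal pairs, and at most two letters lie on it. As $s$ and $t$ are not both even, the axis carries exactly $\delta(s)$ letters $N$ and $\delta(t)$ letters $E$. Therefore the cyclic word is $\widehat P$ for a unique path $P$.

Now let $it-js=n+c$ with $i,j\ge0$ and $c>0$, and put $\ell=i+j$. Then $s\ell=ni-n-c\equiv -c\pmod n$. By Lemma~\ref{lem:h}~(a), $M$ is $c$-closed if and only if $w_x-w_{x+\ell}\le 2c$ for all $x$. If $\nu_x$ is the number of letters $N$ among the $\ell$ letters starting at position $x$, then
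\[
w_x-w_{x+\ell}=2n\nu_x-2s\ell=2c+2n(\nu_x-i+1).
\]
So $M$ is $c$-closed if and only if $\nu_x<i$ for all $x$. The left side sums to zero over a period, so $\nu_x<i$ for at least one $x$. Also $|\nu_{x+1}-\nu_x|\le1$. Hence $M$ is $c$-closed if and only if $\nu_x\ne i$ for all $x$. Applying this to $c_1,\dots,c_k$ proves the theorem.
\end{proof}

\begin{example}\label{ex:457}
For the moduli $(4,5,7)$ we may take $(i,j)=(4,1)$. There are six paths from $(0,0)$ to $(2,2)$. The paths $NNEE$ and $EENN$ produce the forbidden subpaths $NNNNE$ and $NNENN$, and the other four are allowed. Indeed, $\SC_{(4,5,7)}=\{\emptyset,(1),(2,1),(2,2)\}$.
\end{example}

\subsection{Self-conjugate $(s,s+d,\dots,s+pd)$-core partitions}

We check that Theorem~\ref{thm:CH} is a special case of Theorem~\ref{thm:paths}.

\begin{proof}[Proof of Theorem~\ref{thm:CH}]
Take $t=s+d$. For the modulus $s+kd$ with $2\le k\le p$, take $(i,j)=(k+1,k-2)$. The case $k=2$ forbids $NNN$. So we may replace the run of letters $N$ between two consecutive letters $E$ by $D$, $F$, or $U$ according as its length is $0$, $1$, or $2$. This gives a cyclic word $W$ of length $s+d$ with $\#D-\#U=d$, and the replacement commutes with reversal.

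A subpath with $k+1$ steps $N$ and $k-2$ steps $E$ lies within $k-1$ consecutive runs. For these runs $\#U-\#D\ge2$, so they contain $UF^iU$ with $i\le k-3$. Conversely, $UF^iU$ is a subpath with $i+4$ steps $N$ and $i+1$ steps $E$. Hence the remaining conditions say that $W$ contains no $UF^iU$ with $i<p-2$.

We have $\#F\equiv s$ and $\#U+\#D\equiv d\pmod 2$. The argument with the axis therefore shows that a symmetric $W$ is uniquely of the form
\[
W=F^{\delta(s)}\,Q\,Z\,\overline Q,
\]
where $Z$ is empty if $d$ is even and $Z\in\{U,D\}$ if $d$ is odd. Let $R$ be $Q$, $QD$, or $QF$ according as $Z$ is empty, $D$, or $U$. Then $R$ runs from $(0,0)$ to $(L,-H)$. Every such path occurs once, except that $R$ cannot end with $U$ when $d$ is odd.

If $Q$ has only letters $F$, then $d=1$ and $Z=D$, and neither $W$ nor $R$ contains $U$. Otherwise, a factor $UF^iU$ of $W$ that is not inside $Q$ or $\overline Q$ arises in one of three ways:
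\begin{itemize}
\item $Q$ begins with $F^jU$, and $i=2j+\delta(s)$;
\item $Z$ is empty, $Q$ ends with $UF^j$, and $i=2j$;
\item $Z=U$, $R$ ends with $UF^j$ where $j\geq 1$, and $i=j-1$.
\end{itemize}
The inequality $i<p-2$ becomes $j<\alpha$ in the first case and $j<\beta$ in the other two.
\end{proof}

A direct count now gives a formula for all $p$ and $d$. We use the convention that $\binom xy=0$ unless $0\le y\le x$.

\begin{cor}\label{cor:allp}
Let $\gcd(s,d)=1$ and $p\ge2$, and use the notation \eqref{eq:param}. Then
\[
|\SC_{(s,s+d,\dots,s+pd)}|=\binom LH+\sum_{k=1}^{\lfloor s/4\rfloor}\sum_{\ell=0}^{k-1}\ \sum_{e,e'\in\{0,1\}}
\binom{k-1}{\ell}\binom{k+H-1}{k-\ell-e-e'}\binom{L-\ell(p-2)-e\alpha-e'\beta}{2k+H}.
\]
\end{cor}

\begin{proof}
There are $\binom LH$ paths with no $U$. Take a path with $k\ge1$ steps $U$, hence $k+H$ steps $D$, and delete its steps $F$. Suppose the remaining word has $\ell$ factors $UU$. Let $e=1$ if it begins with $U$ and $e'=1$ if it ends with $U$, and let these numbers be $0$ otherwise.

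The letters $U$ form $k-\ell$ runs, whose lengths can be chosen in $\binom{k-1}{\ell}$ ways. Exactly $k-\ell-e-e'$ of these runs occupy distinct spaces among the $k+H-1$ spaces between consecutive letters $D$. Finally, we restore $L-2k-H$ steps $F$ to $2k+H+1$ spaces. The restrictions force the positions of $\ell(p-2)+e\alpha+e'\beta$ of them, and the rest are free. This gives the last binomial coefficient.
\end{proof}

\section{Cores with three moduli and perfect matchings}\label{sec:triples}

From now on, $a,b,c,n,o_t,V$ are as in Theorem~\ref{thm:main}, and $t$ ranges over $\{a,b,c\}$. A bead set is \emph{closed} if it is $t$-closed for all three values of $t$. It is then also $n$-closed and $(n-t)$-closed, and $h$ denotes its $n$-abacus function.

\subsection{Closed bead sets and cycle covers}

\begin{defn}
Let $\Gamma$ be the directed graph on $V$ having an arc $e_t(m)$ \emph{of type $t$}, with tail $m+o_t$ and head $m-o_t$, for each $t$ and each $m\in\Z/2n\Z$ with $m\equiv t+1\pmod 2$. A \emph{cycle cover} is a set of arcs in which every vertex is the tail of exactly one arc and the head of exactly one arc. It is \emph{balanced} if it has exactly $t$ arcs of type $t$ for each $t$.
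\end{defn}

The arcs with tail $y$ are $e_a(y-b)$, $e_b(y+a)$, and $e_c(y+n)$. Their heads are $y-2b$, $y+2a$, and $y$. The arcs with head $y$ are $e_a(y+b)$, $e_b(y-a)$, and $e_c(y+n)$.

Let $M$ be closed. Lemma~\ref{lem:h}~(a), applied to $t$ and to $n-t$, shows that $h(v+2t)-h(v)$ equals $2t$ or $2t-2n$. We define
\[
K(M)=\{e_t(m): h(m+t)-h(m-t)=2t-2n\}.
\]
Comparing the largest elements of $M$ in the classes of $m-t$ and $m+t$, we see that
\begin{equation}\label{eq:boundary}
e_t(m)\in K(M)\iff m'-t\in M \text{ and } m'+t\notin M \text{ for some } m'\equiv m \!\!\pmod{2n}.
\end{equation}

\begin{prop}\label{prop:cover}
The map $M\mapsto K(M)$ induces a bijection from the closed bead sets, taken up to translation by multiples of $2n$, to the balanced cycle covers of $\Gamma$.
\end{prop}

\begin{proof}
For any set $K$ of arcs and any $v\in\Od$, put $\omega_t(v)=2t-2n$ if $e_t(v+t)\in K$, and $\omega_t(v)=2t$ otherwise. Take $v=y-a-b$ in the lists of arcs at $y$. We find that $K$ is a cycle cover if and only if, for all $v$,
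\begin{equation}\label{eq:tri}
\omega_a(v)+\omega_b(v+2a)=-\omega_c(v+2a+2b)=\omega_b(v)+\omega_a(v+2b).
\end{equation}
It is balanced if and only if each $\omega_t$ has sum zero over the $n$ odd classes modulo $2n$. If $K=K(M)$, then $\omega_t(v)=h(v+2t)-h(v)$, so both conditions hold.

Conversely, let $K$ be a balanced cycle cover. For $u=(i,j)\in\Z^2$, put $v_u=1+2ia+2jb$. Since $\gcd(a,b,n)=1$, these numbers meet every odd class modulo $2n$. By \eqref{eq:tri}, there is a function $\tilde h:\Z^2\to\Z$ with
\[
\tilde h(u+(1,0))-\tilde h(u)=\omega_a(v_u),\qquad \tilde h(u+(0,1))-\tilde h(u)=\omega_b(v_u).
\]

Suppose that $z\in\Z^2$ satisfies $v_z\equiv 1\pmod{2n}$. The functions $u\mapsto\tilde h(u+z)$ and $u\mapsto\tilde h(u)$ have the same increments, so their difference is constant. Following a fixed lattice path from $0$ to $z$, translated by $u$, writes this constant as a signed sum of terms $\omega_a(v_u+k)$ and $\omega_b(v_u+k)$, where the signs and the shifts $k$ do not depend on $u$. Averaging over the $n$ classes of $v_u$ shows that the constant is zero.

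Hence $\tilde h(u)=h(v_u)$ for a $2n$-periodic function $h$ on $\Od$. It satisfies $h(v+2t)-h(v)=\omega_t(v)$ for $t=a,b$, and also for $t=c$ by \eqref{eq:tri}. These equations determine $h$ up to an additive constant, and they show that $h(v)-v$ is constant modulo $2n$. So we can arrange that $h(v)\equiv v+n\pmod{2n}$, and then $h$ is unique up to adding a multiple of $2n$. Since $\omega_t\le 2t$, Lemma~\ref{lem:h} gives a closed $M$ with $K(M)=K$, unique up to translation by multiples of $2n$.
\end{proof}

The next lemma describes the effect of removing one bead. It controls the signs in both counting formulae.

\begin{lem}\label{lem:flip}
Suppose that $v\in M$ and that both $M$ and $M\setminus\{v\}$ are closed.
\begin{enumerate}
\item[(a)] $K(M\setminus\{v\})$ is obtained from $K(M)$ by deleting the three arcs $e_t(v+t)$ and inserting the three arcs $e_t(v-t)$.
\item[(b)] If the deleted arcs of types $a,b,c$ are $y_1\to z_1$, $y_2\to z_2$, $y_3\to z_3$, respectively, then the inserted arcs are $y_1\to z_2$, $y_2\to z_3$, $y_3\to z_1$.
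\end{enumerate}
\end{lem}

\begin{proof}
Removing $v$ lowers $h$ by $2n$ on the class of $v$ and changes no other value. Thus $h(v+2t)-h(v)$ rises from $2t-2n$ to $2t$, while $h(v)-h(v-2t)$ falls from $2t$ to $2t-2n$. This proves (a).

For (b), we compute modulo $2n$ that
\[
(y_1,y_2,y_3)=(v+a+b,\ v-a+b,\ v-a-b),\qquad (z_1,z_2,z_3)=(v+a-b,\ v+a+b,\ v-a-b).
\]
The arcs $e_c(v-c)$, $e_a(v-a)$, $e_b(v-b)$ are then $y_1\to z_2$, $y_2\to z_3$, $y_3\to z_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A set of arcs is \emph{symmetric} if it contains $e_t(-m)$ whenever it contains $e_t(m)$. A symmetric balanced cycle cover is \emph{admissible} if it contains $e_t(0)$ for every odd $t$ and contains no arc of the form $e_t(n)$. Note that $e_t(0)$ exists only for odd $t$, and $e_t(n)$ exists only for odd $n+t$.

\begin{prop}\label{prop:adm}
The map $\la\mapsto K(M(\la))$ is a bijection from $\SC_{(a,b,c)}$ to the set of admissible cycle covers.
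\end{prop}

\begin{proof}
Let $\la\in\SC_{(a,b,c)}$, so that $h$ is odd. Then $h(m+t)-h(m-t)$ is unchanged when $m$ is replaced by $-m$, so the cover is symmetric. For odd $t$, we have
\[
h(t)-h(-t)=2h(t)\equiv 2t-2n\pmod{4n},
\]
so $e_t(0)$ is in the cover. For odd $n+t$, we have $h(n-t)=h(-n-t)=-h(n+t)$, and therefore
\[
h(n+t)-h(n-t)=2h(n+t)\equiv 2t\pmod{4n}.
\]
So $e_t(n)$ is not in the cover, and the cover is admissible.

Two odd functions that differ by a constant are equal. Hence the map is injective by Proposition~\ref{prop:cover}.

Finally, let $K$ be admissible, and let $h$ be the abacus function of a closed bead set with cover $K$. By symmetry, $-h(-v)$ and $h(v)$ have the same increments under $v\mapsto v+2t$. So $h(v)+h(-v)$ is a constant $\kappa$. At least one modulus $t$ is odd, and $e_t(0)\in K$ gives
\[
\kappa=2h(t)-(2t-2n)\equiv 2(t+n)-2t+2n\equiv0\pmod{4n}.
\]
Thus $\kappa/2$ is a multiple of $2n$, and $h-\kappa/2$ is an odd abacus function with the same cover. Its bead set is $M(\la)$ for some $\la\in\SC_{(a,b,c)}$.
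\end{proof}

\begin{lem}\label{lem:sign}
The function $\varepsilon_t$ is odd and $2n$-periodic, and it vanishes exactly on the multiples of $n$. If $n$ divides none of $v-t$, $v$, $v+t$, then $\varepsilon_t(v-t)=\varepsilon_t(v+t)$.
\end{lem}

\begin{proof}
Write $\gamma=g_t$ and $u=u_t$. Since $\gamma$ divides $n$, oddness and periodicity follow from the definition. The number $u$ is invertible modulo $n/\gamma$. So when $\gamma\mid m$, we have $n\mid um$ if and only if $n\mid m$. This identifies the zeros of $\varepsilon_t$.

If $\gamma\nmid v$, then $v-t$ and $v+t$ are not multiples of $\gamma$ and differ by a multiple of $2\gamma$. Their signs therefore agree.

If $\gamma\mid v$, put $z=u(v-t)$. The numbers $z$, $z+\gamma$, $z+2\gamma$ are consecutive multiples of $\gamma$. Modulo $n$ they are congruent to $u(v-t)$, $uv$, $u(v+t)$, so none of them is divisible by $n$. Hence the interval $[z,z+2\gamma]$ contains no multiple of $n$, and $\sin(\pi x/n)$ has constant sign on it. Since $u(v+t)\equiv z+2\gamma\pmod{2n}$, the signs agree again.
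\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The head of $e_t(m)$ is the negative of the tail of $e_t(-m)$. So a symmetric set of arcs is a cycle cover if and only if every vertex is the tail of exactly one of its arcs.

In an admissible cover, the arcs $e_t(0)$ have as tails exactly the vertices of $V\setminus V_0$. The other arcs come in pairs $e_t(\pm m)$ with $n\nmid m$. The two tails $o_t\pm m$ of such a pair form an edge of type $t$ in $G_{(a,b,c)}$, and every edge comes from exactly one pair of arcs. Hence admissible covers correspond to perfect matchings with $\lfloor t/2\rfloor$ edges of type $t$. Together with Proposition~\ref{prop:adm}, this gives the bijection.

On each edge we have $A_{o_t+m,\,o_t-m}=x_t\,\varepsilon_t(m)$, so $A$ is skew-symmetric by Lemma~\ref{lem:sign}. Fix an ordering of $V_0$. A perfect matching, listed as ordered pairs $(q_1,q_1'),\dots,(q_r,q_r')$, contributes
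\[
\sgn(q_1,q_1',\dots,q_r,q_r')\prod_{i=1}^r A_{q_i,q_i'}
\]
to $\Pf A$, and this term does not depend on the listing. It remains to show that the matchings of all $\la\in\SC_{(a,b,c)}$ contribute with the same sign.

Let $\la\neq\emptyset$, $M=M(\la)$, and $v=\max M>0$. The set $M\setminus\{v\}$ is closed. Since $M=M^*$, the smallest odd integer outside $M$ is $-v$. Hence $M'=(M\setminus\{v\})\cup\{-v\}$ is also closed, and it equals its dual. So $M'=M(\mu)$ for some $\mu\in\SC_{(a,b,c)}$, and $M'$ has fewer positive elements than $M$. By induction, it suffices to compare the terms of $\la$ and $\mu$.

We first note that $n\nmid v$. Otherwise $h(v)=h(-v)=-h(v)$, whereas $h(v)=v+n>0$.

Apply Lemma~\ref{lem:flip}~(a) to $v\in M$ and to $-v\in M'$. To pass from $K(M)$ to $K(M')$, we first replace each $e_t(v+t)$ by $e_t(v-t)$, and then replace each $e_t(-v-t)$ by $e_t(-v+t)$. Since $v\not\equiv-v\pmod{2n}$, the second step undoes no part of the first. Thus the arcs $e_t(\pm(v+t))$ are lost and the arcs $e_t(\pm(v-t))$ are gained. Both covers are admissible, so none of these arcs is $e_t(0)$ or $e_t(n)$. Therefore $n\nmid v\pm t$.

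It follows that the matching of $\mu$ arises from that of $\la$ by replacing three edges, one of each type. List the edge belonging to $e_t(m)$ as $(o_t+m,o_t-m)$, that is, as its tail followed by the negative of its head. Use $m=v+t$ for the old edges and $m=v-t$ for the new ones. By Lemma~\ref{lem:flip}~(b), the replacement is
\[
(y_1,-z_1),\ (y_2,-z_2),\ (y_3,-z_3)\quad\longmapsto\quad (y_1,-z_2),\ (y_2,-z_3),\ (y_3,-z_1).
\]
The six vertices are distinct, because the three old edges belong to a matching. So the listing changes by a $3$-cycle, which is even. The product of the three matrix entries changes from $\prod_t x_t\varepsilon_t(v+t)$ to $\prod_t x_t\varepsilon_t(v-t)$. These products are equal and nonzero by Lemma~\ref{lem:sign}. Hence the terms of $\la$ and $\mu$ are equal, which completes the proof.
\end{proof}

\begin{example}
For $(a,b,c)=(4,5,7)$, the set $V_0$ consists of the even residues modulo $32$ other than $16$ and $28$. The edges are
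\[
\begin{array}{ll}
\text{type }4:&\{0,10\},\ \{2,8\},\ \{4,6\},\ \{12,30\},\ \{18,24\},\ \{20,22\};\\
\text{type }5:&\{0,24\},\ \{2,22\},\ \{4,20\},\ \{6,18\},\ \{10,14\},\ \{26,30\};\\
\text{type }7:&\{2,30\},\ \{6,26\},\ \{8,24\},\ \{10,22\},\ \{12,20\},\ \{14,18\}.
\end{array}
\]
Every perfect matching consists of $\{14,18\}$ and three alternate edges from each of the hexagons $(0,10,22,2,8,24)$ and $(4,6,26,30,12,20)$. We get $\Pf A=\pm4x_a^2x_b^2x_c^3$, in agreement with Example~\ref{ex:457}.
\end{example}

\begin{rem}
The polynomial $\Pf A$ is homogeneous of degree less than $n/2$, so it can be recovered by interpolation from $O(n^2)$ Pfaffians of integer matrices. Hence $|\SC_{(a,b,c)}|$ can be computed in time polynomial in $a+b+c$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Propositions~\ref{prop:beta} and \ref{prop:cover}, the graph $\Gamma$ has exactly $n\,|\mathcal{C}_{(a,b,c)}|$ balanced cycle covers. We regard them as permutations of $V$ and determine their signs.

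Removing the largest element of a closed bead set leaves it closed. By Lemma~\ref{lem:flip}, this multiplies the permutation by a $3$-cycle. Any two closed bead sets can be reduced in this way to the same set $\{v\in\Od:v\le v_0\}$. So all balanced cycle covers have the same sign.

To find this sign, take $M=M(\emptyset)$, the set of negative odd integers. By \eqref{eq:boundary}, its cover consists of the arcs $e_t(m)$ with $|m|<t$. It sends $y$ to $y+2a$ for $-a-b<y<b-a$, sends $y$ to $y-2b$ for $b-a<y<a+b$, and fixes the other $c$ vertices. On the $a+b$ moving vertices it acts as addition of $2a$ modulo $2(a+b)$, which has $g$ cycles. The common sign is therefore $(-1)^{a+b-g}$.

Give each arc of type $t$ the weight $x_t$. The coefficient of $x_a^ax_b^bx_c^c$ in the determinant of the weighted adjacency matrix of $\Gamma$ is then $(-1)^{a+b-g}\,n\,|\mathcal{C}_{(a,b,c)}|$. This matrix is circulant, with eigenvalues $x_a\zeta^{-b}+x_b\zeta^a+x_c$ for $\zeta^n=1$. This proves \eqref{eq:prod}.

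Now put $(x_a,x_b,x_c)=(-X,-Y,1)$. Expanding the logarithm of each factor and summing over $\zeta$ gives
\[
\prod_{\zeta^n=1}\big(1-X\zeta^{-b}-Y\zeta^a\big)=\exp\Bigg(-n\sum_{\substack{i,j\ge0,\ (i,j)\ne(0,0)\\ n\,\mid\, ja-ib}}\frac{1}{i+j}\binom{i+j}{i}X^iY^j\Bigg).
\]
By \eqref{eq:prod}, the coefficient of $X^aY^b$ on the left is $(-1)^g\,n\,|\mathcal{C}_{(a,b,c)}|$. Expanding the exponential yields \eqref{eq:binom}.
\end{proof}

\begin{example}
If $\gcd(a,b)=1$ and $n>ab$, the only pair that can occur in \eqref{eq:binom} is $(a,b)$, and we recover Anderson's formula.

For $(a,b,c)=(5,7,9)$, the pairs are $(3,0)$, $(2,7)$, and $(5,7)$. So there are $66-21\cdot\frac13\cdot4=38$ cores, as Wang's formula \cite{Wang} also gives.

For $(a,b,c)=(6,10,15)$, no two moduli are relatively prime. The pairs are $(3,5)$ and $(6,10)$, and
\[
|\mathcal{C}_{(6,10,15)}|=-\frac1{16}\binom{16}{6}+\frac{31}{2}\left(\frac18\binom83\right)^2=259 .
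\]
\end{example}

\end{document}
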